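\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Integrability of optimal elastic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stiffest distribution of a given amount of elastic material is, a priori, only a measure. In the scalar model this measure is a transport density, and it is known to be as integrable as the load. We prove such an estimate for the system of linear elasticity. For a periodic sheet of any isotropic material in plane stress, and any $2\le p<\infty$, a load in $L^p$ admits an optimal thickness in $L^p$. The proof rests on an exact identity for the sum of the norm of the stress and a multiple of its trace. We also treat $p=2$ in dimension three, and obtain absolutely continuous optimal structures in the whole space.
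\end{abstract}

\section{Introduction}

Let $\TT=\R^d/\Lambda$ be a flat torus and let $f:\TT\to\R^d$ be a load with zero mean. We are given one unit of an isotropic elastic material, with Hooke tensor
$$\sC e=2e+\lambda(\tr e)\,\Id,\qquad \lambda>-2/d,$$
acting on the space $\Sym$ of symmetric matrices. Write $e(u)=(\nabla u+\nabla u^\top)/2$ for the strain of a displacement $u$, and put $|e|_\sC=(\sC e:e)^{1/2}$ and $|\sigma|_*=(\sC^{-1}\sigma:\sigma)^{1/2}$. The \emph{mass optimization problem} asks for a probability measure $\mu$ that minimizes the compliance
$$\sup_{v\in C^\infty}\Big\{2\int f\cdot v-\int|e(v)|_\sC^2\,d\mu\Big\}.$$
For $d=2$ this is the design of a sheet of variable thickness \cite{RT73}. Bouchitt\'e and Buttazzo \cite{BB01} reduced the problem to
\begin{equation}\label{eq:stress}
I(f)=\min\Big\{\int|\sigma|_*\ :\ \sigma\text{ is a $\Sym$-valued measure},\ -\dv\sigma=f\Big\}.
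\end{equation}
For $f\ne0$, a minimizer $\sigma$ gives the optimal design $\mu=|\sigma|_*/I(f)$. If the load is a function, does the optimal design have a density, and is this density as integrable as the load? The functional in \eqref{eq:stress} grows linearly, so it does not by itself prevent the material from concentrating on ribs or near points. Our main result answers the question in the plane.

\begin{theorem}\label{th:main}
Let $d=2$, $-1<\lambda<2$ and $2\le p<\infty$. For every $f\in L^p(\TT;\R^2)$ with zero mean, problem \eqref{eq:stress} has a minimizer $\sigma\in L^p$ with
$$\|\sigma\|_{p}\le c\,\|f\|_{p},$$
where $c$ depends only on $p$, $\lambda$ and $\Lambda$.
\end{theorem}

In plane stress $\lambda=2\nu/(1-\nu)$, so the theorem covers the whole range $-1<\nu<1/2$ of Poisson ratios. By reflection it also applies to a rectangle whose sides rest on rollers. The exponent of $\sigma$ cannot be raised in general, as we show at the end of Section \ref{sec:torus}.

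The scalar version of the problem, in which $e(u)$ is replaced by the gradient of a real function, is well understood. There the optimal measure is the transport density of Monge's problem \cite{BBS97,BB01}. Its absolute continuity and its $L^p$ estimates were established in a series of works \cite{EG99,FM02,Amb03,DP02,DEP04,San09}. These proofs use either the transport rays or an identity specific to the full gradient. Elasticity has no such transport formulation (see the discussion in \cite{BB24}), and the symmetric gradient lacks the structure that gives a maximum principle for $p$-harmonic systems \cite{Uhl77}. To our knowledge, no $L^p$ estimate with $p>1$ was known for \eqref{eq:stress}.

The closest earlier work is that of De Pascale, Evans and Pratelli \cite{DEP04}, who proved the scalar estimate in the same range $2\le p<\infty$. We use their scheme: regularize, prove a weighted bound on second derivatives, and test the equation with a weight times $u$. The new ingredient is the weighted bound. With the weight used in the scalar case, a power of $|\sigma|_*$, the resulting quadratic form is indefinite for large $p$. We use instead two weights, one for tension and one for compression, each paired with its own Jacobian identity.

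The scalar weight is good enough for $p=2$ in dimension three. For $p=2$ we can also let the period tend to infinity.

\begin{theorem}\label{th:space}
Suppose that $d=2$ and $-1<\lambda<2$, or that $d=3$ and $0\le\lambda\le2$ (Poisson ratio in $[0,1/3]$).
\begin{enumerate}
\item[(a)] The conclusion of Theorem \ref{th:main} holds with $p=2$.
\item[(b)] Let $f\in L^2(\R^d;\R^d)$ have compact support, and consider \eqref{eq:stress} on $\R^d$. If $I(f)<\infty$, then there is a minimizer $\sigma\in L^1(\R^d)$ with
$$\int_{\R^d}\frac{|\sigma|^{3/2}}{(1+|x|)^3}\,dx\le c\,I(f)^{1/2}\|f\|_2,$$
where $c$ depends only on $\lambda$.
\end{enumerate}
\end{theorem}

We do not treat $p<2$, $p=\infty$, or clamped and free boundaries. We also leave open the estimate with the same exponent on both sides in the whole space, and the estimate for large $p$ in dimension three.

Section \ref{sec:main} derives both theorems from the weighted bound, which is proved in Section \ref{sec:weighted}.

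\section{Proof of Theorems \ref{th:main} and \ref{th:space}}\label{sec:main}

The letter $c$ denotes a positive constant that depends only on $p$ and $\lambda$ and may change from line to line. A constant $c_\Lambda$ may also depend on the torus.

On the torus we will produce a stress $\sigma$ and a continuous displacement $\bar u$ such that
\begin{equation}\label{eq:certificate}
-\dv\sigma=f,\qquad |e(\bar u)|_\sC\le1\ \text{ a.e.},\qquad \int|\sigma|_*\le\int f\cdot\bar u .
\end{equation}
Such a pair is optimal. Indeed, mollifying $\bar u$ shows that $\int f\cdot\bar u\le\int|\tau|_*$ whenever $-\dv\tau=f$, so $\sigma$ solves \eqref{eq:stress}. The design $\mu=|\sigma|_*/I$, with $I=I(f)$, then has compliance at most $I^2$, because
$$2\int f\cdot v-\int|e(v)|_\sC^2\,d\mu\le\int\big(2I|e(v)|_\sC-|e(v)|_\sC^2\big)\,d\mu\le I^2.$$
Taking for $v$ a mollification of $I\bar u$ shows that no probability measure does better.

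\subsection{A power-law approximation}

Assume for now that $f$ is smooth. We approximate the problem by a power law, as in \cite{EG99,BBD03}. For a large even integer $k$, let $u=u_k$ minimize
$$\int_\TT\frac{|e(u)|_\sC^{k+2}}{k+2}+2^{-k}\frac{|e(u)|_\sC^2}{2}-f\cdot u$$
among the fields in $W^{1,k+2}$ with zero mean. The minimizer exists by Korn's inequality. We drop the index $k$ and write
$$e=e(u),\quad \rho=|e|_\sC,\quad a=\rho^k+2^{-k},\quad M=a\rho,\quad n=e/\rho,\quad N=\sC n .$$
The approximate stress is $\sigma_k=MN$. It satisfies $|\sigma_k|_*=M$ and $-\dv\sigma_k=f$. All integrands below are taken to be zero on $\{e=0\}$. The following standard facts are proved in Section \ref{sec:technical}.

\begin{lemma}\label{lem:basic}
For fixed smooth $f$ the following hold.
\begin{enumerate}
\item[(i)] $\limsup_k\|\rho\|_{k+2}\le1$, and $\|u\|_\infty\le c_\Lambda$ for large $k$.
\item[(ii)] $u\in W^{2,2}$, and $\int a|\nabla e|^2$ is bounded as $k\to\infty$.
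\item[(iii)] Along a subsequence, $u_k$ converges uniformly to a field $\bar u$ with $|e(\bar u)|_\sC\le1$ and $\limsup_k\int M\le\int f\cdot\bar u$.
\end{enumerate}
\end{lemma}

From now on $k$ runs through this subsequence. Lemma \ref{lem:parts} justifies the chain rule and the integrations by parts that we use. In particular the equation reads
\begin{equation}\label{eq:equil}
N\nabla M=-f-M\dv N .
\end{equation}

For $H\ge1$ define the truncated power
$$G(s)=G_{p,H}(s)=\int_0^{\max(s,0)}\min(r,H)^{p-1}\,dr .$$
This function is convex and $C^1$, and for $s>0$ and $\theta\in[0,1]$ it satisfies
\begin{equation}\label{eq:G}
G(s)\le sG'(s)\le pG(s),\qquad \theta^pG(s)\le G(\theta s)\le\theta G(s).
\end{equation}
With $P=MG'(M)/G(M)\in[1,p]$, equation \eqref{eq:equil} gives
\begin{equation}\label{eq:renorm}
\dv\big(G(M)N\big)=-G(M)\Big(\frac{Pf}{M}+(P-1)\dv N\Big).
\end{equation}

Let $\Omega=\{\rho\ge1/2\}$. Outside $\Omega$ we have $M\le2^{-k}$, so this part of the torus is negligible. More precisely, since $|\nabla n|\le c|\nabla e|/\rho$, Lemma \ref{lem:basic}(ii) gives, for every fixed $q>1$,
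\begin{equation}\label{eq:low}
\int_{\TT\setminus\Omega}M^q+M^{q-1}|f|+M^q|\nabla n|+kM^{q-1}a|\nabla e|^2=o(1).
\end{equation}
Here and below $o(1)$ refers to $k\to\infty$ with $f$ and $\Lambda$ fixed, and it is uniform in $H$.

The next lemma is the weighted bound. It says that the direction of the strain varies slowly, on average, where the stress is large compared with the load.

\begin{lemma}\label{lem:key}
Suppose that $d=2$, $-1<\lambda<2$ and $p\ge2$, or that $d=3$, $0\le\lambda\le2$ and $p=2$. Then
$$\int_\Omega\rho\,G(M)|\nabla n|^2\le c\int_\Omega\rho\,G(M)\frac{|f|^2}{M^2}+o(1).$$
\end{lemma}

\subsection{The estimate on the torus}\label{sec:torus}

We prove Theorem \ref{th:main} and Theorem \ref{th:space}(a) together.

\medskip\noindent\textbf{Step 1:} Put $A=\int\rho\,G(M)$, which is finite because $G$ grows linearly. Test \eqref{eq:renorm} with $u$. Since $N:e=\rho$, Lemma \ref{lem:basic}(i) and \eqref{eq:low} give
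$$A\le c_\Lambda\int_\Omega G(M)\Big(\frac{|f|}{M}+|\nabla n|\Big)+o(1).$$
On $\Omega$ we have $1\le2\rho$. Young's inequality and Lemma \ref{lem:key} therefore give a constant $c_1=c_1(p,\lambda,\Lambda)$ such that
$$A\le c_1\int_\Omega\rho\,G(M)\frac{|f|^2}{M^2}+o(1).$$

\medskip\noindent\textbf{Step 2:} The set where $M^2\ge2c_1|f|^2$ contributes at most $A/2$ to the right-hand side. On its complement $\rho^{k+1}\le M\le c_\Lambda\|f\|_\infty$, so $\rho\le2$ for large $k$. On the same set, since $p\ge2$,
$$G(M)\frac{|f|^2}{M^2}\le M^{p-2}|f|^2\le c_\Lambda|f|^p .$$
Hence $A\le c_\Lambda\int|f|^p+o(1)$. Letting $H\to\infty$ and using \eqref{eq:low}, we obtain
$$\int M^p\le c_\Lambda\int|f|^p+o(1).$$

\medskip\noindent\textbf{Step 3:} Let $\sigma$ be a weak limit point of $\sigma_k$ in $L^p$. It satisfies $\|\sigma\|_p\le c_\Lambda\|f\|_p$, and by Lemma \ref{lem:basic}(iii) the pair $(\sigma,\bar u)$ satisfies \eqref{eq:certificate}.

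For a general $f\in L^p$, apply this to mollifications of $f$. The resulting stresses are bounded in $L^p$. The displacements have zero mean and bounded strain, so they are precompact in the uniform norm by the inequalities of Korn and Morrey. Both \eqref{eq:certificate} and the estimate pass to the limit. \qed

\medskip
To see that there is no gain of integrability, take $\lambda=0$ and $\Lambda=\Z^2$. Let $b_1\ge0$ be a nonzero smooth function with compact support in $(0,1/2)$, and let $0\le b_2\in L^p$. Let $\sigma$ have the single nonzero entry $\sigma_{11}=b_1(x_1)b_2(x_2)$, and put $f=-\dv\sigma\in L^p$. Then \eqref{eq:certificate} holds with $\bar u=(\mathrm{dist}(x_1,\Z)/\sqrt2,\,0)$. Any integrable minimizer $\tau$ must satisfy $\tau=|\tau|_*\,\sC e(\bar u)$. Its only nonzero entry is therefore $\tau_{11}$, and the equation gives $\tau_{11}=\sigma_{11}+b_3(x_2)$. This entry is nonnegative for $0<x_1<1/2$ and nonpositive for $1/2<x_1<1$, which forces $b_3=0$. Thus $\tau$ is no more integrable than $b_2$.

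\subsection{From the torus to the whole space}

We prove Theorem \ref{th:space}(b). Write $I$ for the value of \eqref{eq:stress} on $\R^d$. For large $L$, mollify $f$ at scale $1/L$ and regard the result $f_L$ as a load on $\R^d/L\Z^d$. Mollifying and periodizing an admissible stress does not increase its mass, so the periodic value is at most $I$. Lemma \ref{lem:basic} and Lemma \ref{lem:key}, with $p=2$ and $H\to\infty$, give
$$\int M\le I+o(1),\qquad \int_\Omega M^2|\nabla n|^2\le c\int\rho|f_L|^2+o(1)\le c\|f\|_2^2+o(1).$$
The constant $c$ does not depend on $L$.

Let $K=G_{3/2,L}$ and consider the positive semidefinite field $S=K(M)N^2$. Its trace is comparable to $K(M)$. By \eqref{eq:equil},
$$|\dv S|\le c\big(M^{1/2}|f_L|+M^{3/2}|\nabla n|\big).$$
The Cauchy--Schwarz inequality and \eqref{eq:low} then give $\int|\dv S|\le cI^{1/2}\|f\|_2+o(1)$.

Let $\langle x\rangle=(1+|x|^2)^{1/2}$, so that $\nabla^2\langle x\rangle\succeq\langle x\rangle^{-3}\Id$. Fix a smooth cutoff $0\le\chi\le1$ supported in $(-1/2,1/2)^d$ and equal to $1$ near the origin. Test $\dv S$ with the bounded field $\chi(x/L)\nabla\langle x\rangle$. The term containing $\nabla\chi$ is at most $cL^{-1}\int K(M)\le cL^{-1/2}\int M$. Hence
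$$\int\chi(x/L)\frac{K(M)}{\langle x\rangle^3}\le cI^{1/2}\|f\|_2+cIL^{-1/2}+o(1).$$

For each $L$ choose $k$ so large that the terms $o(1)$ are below $1/L$, and let $L\to\infty$. Note that $K(M)\ge\frac23M\min(M,L)^{1/2}$. It follows that $\sigma_k\mathbf 1_{\{M>L\}}$ tends to zero in $L^1_{\rm loc}(\R^d)$, while $\sigma_k\mathbf 1_{\{M\le L\}}$ is bounded in $L^{3/2}_{\rm loc}(\R^d)$. A weak limit point $\sigma$ of the latter solves $-\dv\sigma=f$ on $\R^d$. By lower semicontinuity it satisfies $\int|\sigma|_*\le I$ and the stated estimate. \qed

\section{A weighted bound for the direction of the strain}\label{sec:weighted}

This section proves Lemma \ref{lem:key}. In each dimension we find an expression whose integral vanishes, and which on $\Omega$, for large $k$, is at least
\begin{equation}\label{eq:goal}
\rho\,G(M)\Big(c^{-1}|\nabla n|^2-c\,\frac{|f|^2}{M^2}\Big).
\end{equation}
Outside $\Omega$ the expression will be bounded in absolute value by $ckM^{p-1}a|\nabla e|^2$. In view of \eqref{eq:low}, this proves the lemma.

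On $\Omega$ the modulus of the strain varies much more slowly than that of the stress:
\begin{equation}\label{eq:eps}
\frac{\nabla\rho}{\rho}=\eps\,\frac{\nabla M}{M},\qquad \eps=\frac{\rho^k+2^{-k}}{(k+1)\rho^k+2^{-k}}\le\frac2k .
\end{equation}

\subsection{The three-dimensional case}

This case is short, and it shows what goes wrong for large $p$. By Lemma \ref{lem:parts}(b), the integral of
$$\sum_j\partial_j\big(G(M)N\big):\partial_je-\dv\big(G(M)N\big)\cdot\Delta u$$
vanishes. Put $R=\nabla\rho/\rho$, $v=\dv n$ and $z=\nabla\tr n$. Then $\dv N=2v+\lambda z$, and
$$\Delta u=2\dv e-\nabla\tr e=\rho\big(2v-z+(2n-(\tr n)\Id)R\big).$$
We also have $N:n=1$ and $N:\partial_jn=0$. By \eqref{eq:renorm}, the integrand on $\Omega$ equals $\rho\,G(M)$ times
\begin{equation}\label{eq:three}
\frac P\eps|R|^2+E_P+O\Big(|R||\nabla n|+\frac{|f|}{M}\big(|R|+|\nabla n|\big)\Big),
\end{equation}
where
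$$E_P=2|\nabla n|^2+\lambda|z|^2+(P-1)(2v+\lambda z)\cdot(2v-z).$$
Clearly $E_1\ge2|\nabla n|^2$. Since $|z|^2\le3|\nabla n|^2$ and $|\lambda-1|\le1$,
$$E_2=2|\nabla n|^2+4|v|^2+2(\lambda-1)\,v\cdot z\ge2|\nabla n|^2-\tfrac14|z|^2\ge|\nabla n|^2 .$$
The form $E_P$ is affine in $P\in[1,2]$, so $E_P\ge|\nabla n|^2$. For small $\eps$, Young's inequality in \eqref{eq:three} gives \eqref{eq:goal}.

The product multiplying $P-1$ has no sign, and this is the obstruction for large $p$. For the full gradient the corresponding product is a square.

\subsection{The planar case}

In the plane we can recover a square by changing both the weight and the identity. Define $\alpha\in(0,\pi/2)$ by $\tan^2\alpha=1+\lambda$, and put $\gamma=\cos\alpha$. The hypothesis $\lambda<2$ says exactly that $\gamma>1/2$. Write
$$t=\tr e,\qquad r=e_{11}-e_{22},\qquad s=2e_{12},\qquad \beta=\partial_1u_2-\partial_2u_1 ,$$
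so that $\rho^2=t^2\tan^2\alpha+r^2+s^2$. Our weight is $G(T)$, where
$$T=M\Big(\gamma+\frac{t\tan\alpha}{\rho}\Big)=\gamma|\sigma_k|_*+\frac{\tr\sigma_k}{2\tan\alpha}.$$
The quantity $T$ is positive exactly when some principal stress is tensile. We pair it with the one-form
$$\Theta=\sin\alpha\,d\beta-\frac{r\,ds-s\,dr}{\rho}.$$
Write $\Theta=\Theta_1dx_1+\Theta_2dx_2$ and $F=(\Theta_2,-\Theta_1)$. The exterior derivative $d\Theta=J\,dx_1\wedge dx_2$ contains no third derivatives of $u$:
\begin{equation}\label{eq:J}
J\,dx_1\wedge dx_2=-\frac{2\,dr\wedge ds}{\rho}+\frac{d\rho\wedge(r\,ds-s\,dr)}{\rho^2}.
\end{equation}
We take \eqref{eq:J} as the definition of $J$. By Lemma \ref{lem:parts}(c), the expression
$$D[u]=\nabla\big(G(T)\big)\cdot F+G(T)J$$
has integral zero. So does $D[-u]$, whose weight measures compression. We will show that $D[u]+D[-u]$ is bounded below by \eqref{eq:goal}.

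It turns out that $D[u]$ splits into two copies of a single quadratic form, one for each principal direction. Fix $M,\eps>0$. For real numbers $\phi,X,Y,B,g$ put
$$h=\frac{\phi+\alpha}2,\qquad \ell=\frac{\phi-\alpha}2,\qquad U=X\cos h+Y\cos\ell,\qquad T=M(\gamma+\cos\phi),$$
and define
\begin{align*}
Q(\phi,X,Y,B,g)={}&2\gamma MG'(T)\,U(U+g\cos\ell)-2G(T)XY\cos\phi\\
&+\eps B\big[G'(T)\cos(\alpha+\phi)\,(TB-MX\sin\phi)-G(T)Y\sin\phi\big].
\end{align*}
The function $Q$ is $2\pi$-periodic in $\phi$. Call the tuple $(\phi,X,Y,B,g)$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
B\sin(\alpha+\phi)+X\cos(\alpha+\phi)+\gamma Y=-\gamma g .
\end{equation}
Its \emph{opposite} is the tuple $(\phi+\pi,X,-Y,B,-g)$, which is then balanced as well.

\begin{lemma}\label{lem:identity}
At almost every point of $\Omega$ there are balanced tuples $\zeta_j=(\phi_j,X_j,Y_j,B_j,g_j)$, $j=1,2$, with opposites $\zeta_j'$, such that
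$$D[u]=\rho\sum_jQ(\zeta_j),\qquad D[-u]=\rho\sum_jQ(\zeta_j'),$$
$$\sum_j(X_j^2+Y_j^2)=\sum_j|\partial_jn|_\sC^2,\qquad \sum_jg_j^2=\frac{|f|^2}{M^2}.$$
\end{lemma}

\begin{lemma}\label{lem:positive}
There are $\eps_0,c>0$, depending only on $p$ and $\lambda$, such that for $\eps\le\eps_0$ every balanced tuple $\zeta$ and its opposite $\zeta'$ satisfy
$$Q(\zeta)+Q(\zeta')\ge G(M)\big(c^{-1}(X^2+Y^2)-cg^2\big).$$
\end{lemma}

By \eqref{eq:eps}, these two lemmas give \eqref{eq:goal} for large $k$, and hence the planar case of Lemma \ref{lem:key}. We prove them in turn.

\subsection{Proof of Lemma \ref{lem:identity}: splitting along the principal directions}

A rotation of the coordinates preserves $t$ and $\beta$, and acts on $(r,s)$ as a rotation. It therefore preserves $T$, $\Theta$ and $D[u]$. So we may assume that $s=0$ at the point under consideration.

Let $\psi$ be the polar angle of the vector $(t\tan\alpha,\,r)$. Since $s^2$ has zero derivative at our point, the relations
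$$t\tan\alpha=\rho\cos\psi,\qquad r=\rho\sin\psi$$
hold there together with their first derivatives. Define
$$\phi_1=\psi,\quad\phi_2=-\psi,\quad X_j=\partial_j\phi_j,\quad Y_1=\frac{\partial_2s}{\rho},\quad Y_2=\frac{\partial_1s}{\rho},\quad B_j=\frac{\partial_jM}{M},\quad g_j=\frac{f_j}{M}.$$
Since $|\partial_jn|_\sC^2=(\partial_j\psi)^2+(\partial_js/\rho)^2$, the last two identities of the lemma hold.

\medskip\noindent\textbf{Step 1: equilibrium.} The entries of $\sigma_k$ are
$$(\sigma_k)_{jj}=a(t\tan^2\alpha\pm r)=\frac M\gamma\sin(\alpha+\phi_j),\qquad (\sigma_k)_{12}=as,$$
with the upper sign for $j=1$. The $j$-th component of the equation $-\dv\sigma_k=f$ is therefore exactly \eqref{eq:balanced} for $\zeta_j$.

\medskip\noindent\textbf{Step 2: compatibility.} The symmetry of second derivatives gives
$$\partial_2\beta=\partial_1(t-r)-\partial_2s,\qquad -\partial_1\beta=\partial_2(t+r)-\partial_1s .$$
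Moreover $(t\mp r)\sin\alpha=\rho\cos(\alpha+\phi_j)$, and $\Theta=\sin\alpha\,d\beta-\sin\psi\,ds$ at our point. Hence
$$F_j=\partial_j\big(\rho\cos(\alpha+\phi_j)\big)-\rho(\sin\alpha+\sin\phi_j)Y_j .$$
We now omit the index $j$ from the entries of $\zeta_j$. Using $\sin(\alpha+\phi)=2\sin h\cos h$, $\sin\alpha+\sin\phi=2\sin h\cos\ell$ and \eqref{eq:eps}, we obtain
\begin{equation}\label{eq:F}
F_j=\rho\big(\eps B\cos(\alpha+\phi)-2U\sin h\big).
\end{equation}
At our point the right-hand side of \eqref{eq:J} equals $-\rho^{-1}(\sin\psi\,d\rho+2\rho\cos\psi\,d\psi)\wedge ds$. Thus
\begin{equation}\label{eq:Jsplit}
J=-\rho\sum_j\big(\eps B_j\sin\phi_j+2X_j\cos\phi_j\big)Y_j .
\end{equation}

\medskip\noindent\textbf{Step 3: the square.} We have $T=M(\gamma+\cos\phi)=2M\cos h\cos\ell$, and
\begin{equation}\label{eq:dT}
\partial_jT=TB-MX\sin\phi .
\end{equation}
Multiply \eqref{eq:dT} by $\sin h$, and use \eqref{eq:balanced} to eliminate $B\sin2h$. This gives
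$$\sin h\;\partial_jT=-M\big[X(\cos\ell\cos2h+\sin h\sin\phi)+\gamma(Y+g)\cos\ell\big].$$
Since $\phi=h+\ell$ and $\alpha=h-\ell$,
$$\cos\ell\cos2h+\sin h\sin(h+\ell)=\cos h\,(\cos h\cos\ell+\sin h\sin\ell)=\gamma\cos h .$$
Consequently
\begin{equation}\label{eq:square}
\sin h\;\partial_jT=-\gamma M(U+g\cos\ell).
\end{equation}
The same linear form $U$ appears in \eqref{eq:F} and in \eqref{eq:square}. This is the reason for the choice of $T$ and $\Theta$.

In the product $G'(T)\,\partial_jT\,F_j$, use \eqref{eq:dT} for the first term of \eqref{eq:F} and \eqref{eq:square} for the second. Summing over $j$ and adding $G(T)$ times \eqref{eq:Jsplit} yields $D[u]=\rho\sum_jQ(\zeta_j)$. Finally, $-u$ is the solution for the load $-f$. Passing to it changes $\psi$ by $\pi$ and reverses the signs of $s$ and $f$, so it replaces each tuple by its opposite, with angles taken modulo $2\pi$. \qed

\subsection{Proof of Lemma \ref{lem:positive}: adding tension and compression}

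Exchanging $\zeta$ and $\zeta'$ if necessary, we may assume that $x=\cos\phi\ge0$. Put
$$T_\pm=M(\gamma\pm x),\qquad G_\pm=G(T_\pm),\qquad G'_\pm=G'(T_\pm).$$
The linear forms attached to $\zeta$ and $\zeta'$ are
$$U_+=X\cos h+Y\cos\ell,\qquad U_-=-X\sin h+Y\sin\ell .$$
Their coefficients satisfy
\begin{equation}\label{eq:products}
2\cos h\cos\ell=\gamma+x,\qquad 2\sin h\sin\ell=\gamma-x .
\end{equation}
In particular $|\cos h|$ and $|\cos\ell|$ are at least $1/4$. Since $M/2\le T_+\le2M$, \eqref{eq:G} shows that $G_+$ and $MG_+'$ are comparable to $G(M)$. Also $G_-\le G_+$ and $G_-'\le G_+'$.

\medskip\noindent\textbf{Step 1: the main terms.} The part of $Q(\zeta)+Q(\zeta')$ that contains neither $g$ nor $\eps$ is
$$Q_0=2\gamma M\big(G_+'U_+^2+G_-'U_-^2\big)-2x(G_++G_-)XY .$$
We claim that $Q_0\ge c^{-1}G(M)(X^2+Y^2)$. By \eqref{eq:G} we have $MG_+'\ge G_+/(\gamma+x)$.

Suppose first that $XY\ge0$. By \eqref{eq:products},
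$$U_+^2\ge2(\gamma+x)XY\qquad\text{and}\qquad U_+^2\ge\tfrac1{16}(X^2+Y^2).$$
We also have $x(G_++G_-)\le G_+$. Indeed, if $x\ge\gamma$ then $G_-=0$. If $x<\gamma$, then \eqref{eq:G} gives $G_-\le\frac{\gamma-x}{\gamma+x}G_+$, and so $x(G_++G_-)\le\frac{2\gamma x}{\gamma+x}G_+\le G_+$. Therefore
$$Q_0\ge\frac{2\gamma-1}{\gamma+x}\,G_+U_+^2 ,$$
and the claim follows from $\gamma>1/2$.

Suppose now that $XY<0$. Then every term of $Q_0$ is nonnegative. If $x<\gamma$, then \eqref{eq:products} gives $U_-^2\ge2(\gamma-x)|XY|$, and hence
$$2\gamma MG_-'U_-^2\ge4\gamma G_-|XY| .$$
This inequality is trivial if $x\ge\gamma$. For $x\le1/4$ we have $T_-\ge T_+/8$, so $G_-\ge8^{-p}G_+$. Thus $xG_++G_-\ge c^{-1}G_+$ for all $x\ge0$, and
$$Q_0\ge c^{-1}G_+\big(U_+^2+2|XY|\big).$$
By \eqref{eq:products}, $U_+^2+2|XY|\ge(X^2+Y^2)/16$. This proves the claim.

\medskip\noindent\textbf{Step 2: the regularization.} The terms containing $\eps$ add up to
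$$\eps WB^2+O\big(\eps\,G(M)|B|(|X|+|Y|)\big),\qquad W=\cos(\alpha+\phi)\,\big(T_+G_+'-T_-G_-'\big).$$
We claim that
\begin{equation}\label{eq:W}
WB^2\ge G(M)\big(c^{-1}B^2-c(X^2+Y^2+g^2)\big).
\end{equation}
If $|\sin(\alpha+\phi)|\ge1/10$, then \eqref{eq:balanced} gives $|B|\le10(|X|+|Y|+|g|)$. Since $|W|\le cG(M)$, \eqref{eq:W} follows.

Otherwise $|\cos(\alpha+\phi)|\ge0.99$, and $x$ is within $1/10$ of $\gamma\cos(\alpha+\phi)$. Since $x\ge0$ and $\gamma>1/2$, this forces $\cos(\alpha+\phi)\ge0.99$ and $x\ge1/4$. Then
$$T_+G_+'-T_-G_-'\ge\big(T_+-\max(T_-,0)\big)G_+'=M\min(2x,\gamma+x)\,G_+'\ge\tfrac12MG_+'.$$
So $W\ge c^{-1}G(M)$, and \eqref{eq:W} holds in this case too.

By \eqref{eq:W} and Young's inequality, the terms containing $\eps$ are at least
$$-c\,\eps\,G(M)(X^2+Y^2+g^2).$$

\medskip\noindent\textbf{Step 3: the load.} The remaining terms are bounded in absolute value by $cG(M)|g|(|X|+|Y|)$. Apply Young's inequality to them and choose $\eps_0$ small. The lemma then follows from Steps 1 and 2. \qed

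\subsection{Technical lemmas}\label{sec:technical}

We use Korn's inequality on the torus: $\|\nabla v\|_q\le c(q,\Lambda)\|e(v)\|_q$ for $1<q<\infty$. We also use the pointwise bound $|\nabla^2v|\le c|\nabla e(v)|$, which follows from $\partial_i\partial_jv_m=\partial_ie_{jm}+\partial_je_{im}-\partial_me_{ij}$.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) Test the equation with $u$. The inequalities of Korn and Morrey give
$$\int\rho^{k+2}\le\int M\rho=\int f\cdot u\le\|f\|_1\|u\|_\infty,\qquad \|u\|_\infty\le c_\Lambda\|\rho\|_{2d}\le c_\Lambda\|\rho\|_{k+2}.$$
Hence $\|\rho\|_{k+2}^{k+1}\le c_\Lambda\|f\|_1$, which gives both assertions.

(ii) For vectors $y,y'$ in a Euclidean space and a nondecreasing function $a\ge0$,
\begin{align*}
\big\langle a(|y|)y-a(|y'|)y',\,y-y'\big\rangle
={}&\tfrac12\big(a(|y|)+a(|y'|)\big)|y-y'|^2\\
&+\tfrac12\big(a(|y|)-a(|y'|)\big)\big(|y|^2-|y'|^2\big)\ \ge\ \tfrac12a(|y|)|y-y'|^2 .
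\end{align*}
Let $\delta$ be a difference quotient in a coordinate direction. Apply $\delta$ to the equation and test with $\delta u$. The inequality above, for the norm $|\cdot|_\sC$, yields
$$\int a|\delta e|_\sC^2\le2\int\delta f\cdot\delta u\le2\|\nabla f\|_2\|\nabla u\|_2 .$$
The right-hand side is bounded in $k$ by (i). Since $a\ge2^{-k}$, we get $e\in W^{1,2}$ and hence $u\in W^{2,2}$. Fatou's lemma gives the weighted bound.

(iii) By (i), $\limsup_k\|\rho\|_q\le|\TT|^{1/q}$ for every finite $q$. A subsequence of $u_k$ therefore converges uniformly, and weakly in every $W^{1,q}$, to a field $\bar u$ with $|e(\bar u)|_\sC\le1$. Finally $M(1-\rho)\le1/k+2^{-k}$, so
$$\int M\le\int M\rho+o(1)=\int f\cdot u_k+o(1).\qedhere$$
\end{proof}

The last lemma applies to $MN$, $G(M)N$, $K(M)N^2$ and $G(T)$, each viewed as a function of $e$.

\begin{lemma}\label{lem:parts}
Fix $k$. Let $\Phi$ be a $C^1$ function on $\Sym\setminus\{0\}$ such that $|\Phi|+\rho|D\Phi|\le bM$ for some constant $b$, and put $\Phi(0)=0$. The following hold for $u=u_k$.
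\begin{enumerate}
\item[(a)] $\Phi(e)\in W^{1,1}$, and the chain rule holds. If $\Phi$ takes values in $\Sym$, then $\int\Phi(e):e=-\int u\cdot\dv\Phi(e)$.
\item[(b)] If $\Phi$ takes values in $\Sym$, then $\int\sum_j\partial_j\Phi(e):\partial_je=\int\dv\Phi(e)\cdot\Delta u$.
\item[(c)] If $d=2$ and $\Phi$ is real-valued, then $\int\nabla\Phi(e)\cdot F+\Phi(e)J=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\Phi$ has compact support in $\Sym\setminus\{0\}$. Then (a) follows from the usual chain rule in $W^{1,2}$.

For any smooth periodic field in place of $u$, both sides of (b) equal $-\int\Phi(e):\nabla\Delta u$, and (c) is Stokes' formula for $\Phi(e)\Theta$. In both identities the integrands are quadratic forms in $\nabla^2u$ whose coefficients are bounded continuous functions of $e$. The identities therefore extend by density to $W^{2,2}$.

For a general $\Phi$, multiply by cutoffs $\chi_m(\rho)$ with compact support in $(0,\infty)$, equal to $1$ on $[1/m,m]$, and with $|\chi_m|+\rho|\chi_m'|$ bounded uniformly in $m$. The functions $\chi_m\Phi(e)$, their gradients and all the integrands are dominated by a constant multiple of
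$$M+M\rho+a|\nabla e|+a|\nabla e|^2 .$$
This is integrable by Lemma \ref{lem:basic}, so dominated convergence completes the proof.
\end{proof}

\end{document}
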